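\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Dto}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\Pto}{\stackrel{P}{\longrightarrow}}

\begin{document}

\title{A short proof of the null asymptotics of sequential
change point tests based on U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\begin{center}\textbf{Abstract}\end{center}
Kirch and Stoehr derived the null limits of open-ended CUSUM, modified
MOSUM and Page-CUSUM procedures based on two-sample $U$-statistics. We
give a short proof of their theorem that covers the three schemes at
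once. Each test statistic is exactly a seminorm of one step process, and
all these seminorms are dominated by the same weighted supremum norm. In
this norm, one dyadic estimate removes the Hoeffding remainder and one
coupling identifies the limit of the linear part. The only limit theorem
quoted is Skorokhod's representation theorem. The proof works under
weaker conditions than the original ones. In particular, the condition
on the remainder no longer depends on the weight function. We also give
a short proof that the tests have asymptotic power one.
\end{minipage}
\end{center}

\section{Introduction}
Sequential change point tests examine incoming observations and raise an
alarm once these no longer agree with a stable historic sample. Chu,
Stinchcombe and White \cite{Chu} showed how to control the probability
of ever raising a false alarm when the historic sample is long. Their
approach was developed further in \cite{Hor} and \cite{Aue}, among many
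others. Schemes that discard old monitoring observations were introduced
in \cite{Chen} and \cite{Fremdt}.

The null asymptotics concern a weighted supremum over an infinite
horizon, which a functional central limit theorem alone does not
control. The literature offers two remedies. The first starts from an
approximation by Wiener processes with a polynomial rate, as in
\cite{Hor}, \cite{Aue}, \cite{Fremdt} or \cite{GKD}. The second adds
H\'ajek-R\'enyi-type inequalities to the functional central limit
theorem, as in \cite{Est} and \cite{KW}. Kirch and Stoehr \cite{KS}
follow the second route for two-sample $U$-statistics. After some common
tail estimates, their proof of the main result
\cite[Theorem~1]{KS} takes the three schemes in turn. For each scheme it
truncates time and controls the rounding errors in the weights and the
summation limits. The remainder is treated separately before and after
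monitoring time $m$, by the maximal inequality of \cite{Mor} and a
variant of it. Several details are supplied by the thesis \cite{diss}.

In this paper we prove that theorem by approximating the underlying
process once, in a norm that does not depend on the scheme. What remains
is a deterministic argument of a few lines. The statistics themselves
are never truncated, and no modulus of continuity or law of the iterated
logarithm is needed.

The ingredients are classical. Invariance principles on the half-line
with weights or moving boundaries go back to \cite{Mue} and \cite{RS},
and H\"older norms play a comparable role for monitoring in \cite{KD}.
Our estimate of the remainder is the dyadic argument of Rademacher
\cite{Rad} and Menshov \cite{Men}, with the weight kept inside each
dyadic level. Indexing a window by the ratio of its endpoints also
occurs in \cite{BHT}, which treats degenerate kernels under different
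assumptions. Our contribution is the short proof obtained by combining
these ideas, and the weaker conditions that come with it.

\subsection{Change point problem and monitoring statistics}
The setting is that of \cite{KS}. We observe
\[
X_i=Y_i\quad(1\le i\le m+k^*),\qquad X_i=Z_{i,m}\quad(i>m+k^*),
\]
where $\{Y_i\}$ and $\{Z_{i,m}\}$ are strictly stationary and the first
$m$ observations form the historic sample. The null hypothesis $H_0$ is
$k^*=\infty$. Let $h:\mathbb R^2\to\mathbb R$ be a measurable kernel,
for example the difference-of-means kernel $x-y$ or the Wilcoxon kernel
$1_{\{x<y\}}$. With independent copies $Y,Y'$ of $Y_1$, put
$\theta=\E h(Y,Y')$ and
\[
\Gamma(m,k)=\frac1m\sum_{i=1}^m\sum_{j=m+1}^{m+k}
\big(h(X_i,X_j)-\theta\big),\qquad k\ge0 .
\]
Given a monitoring statistic $\Psi$ and a weight function $w$, the test
rejects if $\sup_{k\ge1}w(m,k)|\Psi(m,k)|$ exceeds a critical value.

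\subsection{Monitoring schemes}
For a fixed $b\in(0,1)$ the three monitoring statistics are\footnote{Our
references to \cite{KS} use the numbering of the arXiv version. The
definition of $\Psi_2$ there contains $\lfloor mb\rfloor$ in one place.
The double sum next to it, the theorem and its proof all correspond to
$\lfloor kb\rfloor$.}
\begin{align*}
\Psi_1(m,k)&=\Gamma(m,k)&&\text{(CUSUM)},\\
\Psi_2(m,k)&=\Gamma(m,k)-\Gamma(m,\lfloor kb\rfloor)
 &&\text{(modified MOSUM)},\\
\Psi_3(m,k)&=\max_{0\le l\le k}|\Gamma(m,k)-\Gamma(m,l)|
 &&\text{(Page-CUSUM)}.
\end{align*}
Consider the step process
$G_m(t)=m^{-1/2}\,\Gamma(m,\lfloor mt\rfloor)$, $t\ge0$, and the sets
$A_1=\{0\}$, $A_2=\{b\}$, $A_3=[0,1]$. Since
$G_m(ak/m)=m^{-1/2}\,\Gamma(m,\lfloor ak\rfloor)$, we have the exact
identity
\begin{equation}\label{exact}
m^{-1/2}|\Psi_j(m,k)|=\sup_{a\in A_j}\big|G_m(k/m)-G_m(ak/m)\big|,
\qquad j=1,2,3.
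\end{equation}
Thus the schemes differ only in the set $A_j$, whose form will play no
role in the proof.

\medskip
Section~\ref{sec.H0} states the assumptions and the limit theorem under
the null hypothesis. Section~\ref{sec.H1} deals with alternatives. The
Appendix contains the proofs.

\section{Asymptotics}
\subsection{Asymptotics under the null hypothesis}\label{sec.H0}
Hoeffding's decomposition \cite{Hoeff} reads
\begin{equation}\label{hoeff}
h(x,y)=\theta+h_1(x)+h_2(y)+r(x,y),
\end{equation}
where $h_1(x)=\E h(x,Y)-\theta$, $h_2(y)=\E h(Y,y)-\theta$ and $r$ is
defined by \eqref{hoeff}. Fix $0\le\gamma<\frac12$. For functions
$x:[0,\infty)\to\mathbb R$ with $x(0)=0$ put
\[
\|x\|=\sup_{t>0}\frac{|x(t)|}{g(t)}\in[0,\infty],
\qquad g(t)=\max(t^\gamma,t).
\]
The function $g$ is nondecreasing, and
$I:=\int_0^\infty g(t)^{-2}\,dt=1+\frac1{1-2\gamma}$ is finite.

\begin{assumption}\label{ass.w}
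The weights are $w(m,k)=m^{-1/2}\rho(k/m)\,1_{\{k>l_m\}}$, where
$l_m\ge0$, $l_m/m\to0$, and $\rho:(0,\infty)\to(0,\infty)$ is continuous
with
\[
C:=\sup_{t>0}\rho(t)g(t)<\infty .
\]
\end{assumption}

\begin{assumption}\label{ass.Y}
With $H_k=\sum_{i=1}^kh_2(Y_i)$, the following hold as $m\to\infty$.
\begin{itemize}
\item[(i)] There are numbers $u(m)$ with $u(m)\log^2(m)/m^2\to0$ such
that
\[
\E\Big|\sum_{i=1}^m\sum_{j=k_1}^{k_2}r(Y_i,Y_j)\Big|^2
\le u(m)(k_2-k_1+1)\qquad\text{for all }m<k_1\le k_2 .
\]
\item[(ii)] On every interval $[0,T]$ the processes
\[
U_m(t)=m^{-1/2}\sum_{i=1}^{\lfloor mt\rfloor}\big(h_1(Y_i),h_2(Y_i)\big)
\]
converge in distribution to a centered bivariate Wiener process
$(\tilde W_1,\tilde W_2)$, possibly with correlated components. We write
$\sigma_j^2=\E\tilde W_j(1)^2$.
\item[(iii)] For some $\alpha\in(\gamma,\frac12)$,
$\displaystyle\;M_m:=\max_{1\le k\le m}
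\frac{|H_k|}{m^{1/2-\alpha}k^\alpha}=O_P(1)$.
\item[(iv)]
$\displaystyle M'_m:=\sqrt m\,\sup_{k\ge m}\frac{|H_k|}{k}=O_P(1)$.
\end{itemize}
\end{assumption}

These conditions follow from Assumptions 1 and 2 of \cite{KS}. There,
$t^\gamma\rho(t)$ and $t\rho(t)$ must have finite limits at $0$ and
$\infty$ respectively, which gives $C<\infty$. The requirement in (i) is
$u(m)\log^2(m)/m^{2-2\gamma}\to0$, which is more restrictive than ours
when $\gamma>0$. Part (ii) is the same, with $\sigma_j^2$ the long-run
variance of $\{h_j(Y_i)\}$. Part (iii) is imposed for every
$0\le\alpha<\frac12$, and (iv) along every sequence $k_m\to\infty$. The
following theorem therefore contains \cite[Theorem~1]{KS}.

\begin{theorem}\label{thm.H0}
Suppose that $H_0$ and Assumptions \ref{ass.w} and \ref{ass.Y} hold. Let
$W_1,W_2$ be independent standard Wiener processes. Then, as
$m\to\infty$,
\begin{itemize}
\item[(i)] $\displaystyle\sup_{k\ge1}w(m,k)|\Psi_1(m,k)|\Dto
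\sup_{t>0}\rho(t)\big|\sigma_2W_2(t)+t\sigma_1W_1(1)\big|$,
\item[(ii)] $\displaystyle\sup_{k\ge1}w(m,k)|\Psi_2(m,k)|\Dto
\sup_{t>0}\rho(t)\big|\sigma_2(W_2(t)-W_2(tb))
+t(1-b)\sigma_1W_1(1)\big|$,
\item[(iii)] $\displaystyle\sup_{k\ge1}w(m,k)|\Psi_3(m,k)|\Dto
\sup_{t>0}\rho(t)\sup_{0<s\le t}\big|\sigma_2(W_2(t)-W_2(s))
+(t-s)\sigma_1W_1(1)\big|$.
\end{itemize}
The limits are almost surely finite.
\end{theorem}

\subsection{Consistency under alternatives}\label{sec.H1}
Now let $k^*=k^*_m$ be finite. For a copy $Z$ of $Z_{1,m}$ that is
independent of $Y$, the size of the change is
$\Delta_m=\E h(Y,Z)-\theta$. The analogue of \eqref{hoeff} is
\begin{equation}\label{hoeff1}
h(y,z)=\theta+\Delta_m+h^*_{1,m}(y)+h^*_{2,m}(z)+r^*_m(y,z),
\end{equation}
with $h^*_{1,m}(y)=\E h(y,Z)-\theta-\Delta_m$ and
$h^*_{2,m}(z)=h_2(z)-\Delta_m$. We use Assumption~4 of \cite{KS}.

\begin{assumption}\label{ass.Z}
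The following hold as $m\to\infty$.
\begin{itemize}
\item[(i)] $\sum_{i=1}^m\sum_{j=k_1}^{k_2}r_m^*(Y_i,Z_{j,m})
=O_P\big(\sqrt{md\max(m,d)}\big)$ for all sequences $k_1\le k_2$, where
$d=k_2-k_1+1$.
\item[(ii)] $\sum_{i=1}^mh^*_{1,m}(Y_i)=O_P(\sqrt m)$.
\item[(iii)] $\sum_{j=m+k^*+1}^{m+k^*+d}h^*_{2,m}(Z_{j,m})=O_P(\sqrt d)$
for every sequence $d=d_m\to\infty$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm.H1}
Suppose that Assumptions \ref{ass.w} and \ref{ass.Z} hold and that
$\sqrt m|\Delta_m|\to\infty$. If $k^*/m$ is bounded or
$\liminf_{t\to\infty}t\rho(t)>0$, then
\[
\sup_{k\ge1}w(m,k)|\Psi_j(m,k)|\Pto\infty,\qquad j=1,2,3 .
\]
\end{theorem}

This covers both the early and the late changes of
\cite[Theorem~3]{KS}. Unlike the original proof, ours uses neither
Assumption~\ref{ass.Y} nor the null asymptotics.

\appendix
\section{Proofs}
We begin with the inequality that controls the remainder on the whole
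half-line.

\begin{lemma}\label{lem.max}
Let $V_0=0,V_1,V_2,\ldots$ be random variables with
$\E(V_k-V_l)^2\le u\,(k-l)$ for all $0\le l<k$. Then, for every $m\ge1$,
\[
\E\sup_{k\ge1}\frac{|V_k|}{g(k/m)}
\le\sqrt{um}\,\big(\sqrt I\,(1+\log_2m)+5\big).
\]
\end{lemma}

\begin{proof}
The binary expansion of $k$, read from the leading digit, splits $(0,k]$
into intervals $((i-1)2^p,i2^p]$, at most one for each $p\ge0$. Each of
them has $i2^p\le k$. Since $g$ is nondecreasing,
\[
\sup_{k\ge1}\frac{|V_k|}{g(k/m)}\le\sum_{p\ge0}
\Bigg(\sum_{i\ge1}
\frac{(V_{i2^p}-V_{(i-1)2^p})^2}{g(i2^p/m)^2}\Bigg)^{1/2}.
\]
By Jensen's inequality, the right-hand side has expectation at most
\[
\sqrt{um}\,\sum_{p\ge0}J(2^p/m)^{1/2},\qquad\text{where }
J(\delta)=\delta\sum_{i\ge1}g(i\delta)^{-2}.
\]
We have $J(\delta)\le I$ by monotonicity of $g$, and
$J(\delta)\le2/\delta$ because $g(t)\ge t$. Use the first bound for the
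at most $1+\log_2m$ levels with $2^p\le m$. By the second bound, the
other levels contribute at most $\sqrt2\sum_{q\ge0}2^{-q/2}<5$ to the
sum.
\end{proof}

\subsection{Proofs of Section \ref{sec.H0}}
Under $H_0$, \eqref{hoeff} gives $G_m=L_m+R_m$, where
\[
L_m(t)=S_m(t)+\frac{\lfloor mt\rfloor}{m}N_m,\qquad
R_m(t)=m^{-3/2}\sum_{i=1}^m\sum_{j=m+1}^{m+\lfloor mt\rfloor}r(Y_i,Y_j).
\]
Here $S_m(t)=U_{m,2}(1+t)-U_{m,2}(1)$ and $N_m=U_{m,1}(1)$ are formed
from the two components of $U_m$. Apply Lemma~\ref{lem.max} to
$V_k=m^{3/2}R_m(k/m)$. Since $R_m(t)=R_m(\lfloor mt\rfloor/m)$ and $g$
is nondecreasing, Assumption~\ref{ass.Y}~(i) yields
\begin{equation}\label{rem}
\E\|R_m\|=O\Big(\frac{\sqrt{u(m)}\,\log m}{m}\Big)\to0 .
\end{equation}

For the linear part we use Skorokhod's representation theorem
\cite[Theorem~6.7]{Bil}: if random elements of a separable metric space
converge in distribution, then they and their limit have copies on one
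probability space that converge almost surely. We apply it in the
Skorokhod space $D([0,\infty),\mathbb R^2)$. When the limit is
continuous, convergence in distribution in this space is equivalent to
convergence in distribution on every $[0,T]$, and convergence of paths
is locally uniform (see \cite[Section~16]{Bil} and \cite{Whitt}).

\begin{lemma}\label{lem.lin}
Let Assumption \ref{ass.Y} (ii)--(iv) hold. On a suitable probability
space there are copies $L'_m$ of $L_m$ and a continuous process $G$,
distributed as $\{\sigma_2W_2(t)+t\sigma_1W_1(1):t\ge0\}$, such that
$\|G\|<\infty$ almost surely and $\|L'_m-G\|\Pto0$.
\end{lemma}

\begin{proof}
Take Skorokhod copies of $U_m$ and $(\tilde W_1,\tilde W_2)$, and form
$S'_m$, $N'_m$ and $L'_m$ from the copy of $U_m$ as above. Almost
surely,
\[
N'_m\to N:=\tilde W_1(1)\qquad\text{and}\qquad
S'_m\to S:=\tilde W_2(1+\cdot)-\tilde W_2(1)\quad\text{locally uniformly.}
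\]
As $(\tilde W_1,\tilde W_2)$ has independent increments, $S$ and $N$ are
independent. Hence $G(t)=S(t)+tN$ has the stated distribution. From
$0\le t-\lfloor mt\rfloor/m\le\min(t,1/m)\le m^{\gamma-1}g(t)$ and
$t\le g(t)$ we get
\[
\|L'_m-G\|\le\|S'_m-S\|+|N'_m-N|+m^{\gamma-1}|N|,
\qquad\|G\|\le\|S\|+|N| .
\]
It therefore suffices to show that $\|S'_m-S\|\Pto0$ and that
$\|S\|<\infty$ almost surely.

For an integer $T\ge1$, let $\eta_T(x)$ be the supremum of $|x(t)|/g(t)$
over positive $t\notin[1/T,T]$. By stationarity, $S'_m$ is distributed
as $\{m^{-1/2}H_{\lfloor mt\rfloor}:t\ge0\}$. By the definitions of
$M_m$ and $M'_{mT}$,
\[
m^{-1/2}|H_{\lfloor mt\rfloor}|\le
\begin{cases}
M_m\,t^\alpha\le M_m\,T^{\gamma-\alpha}g(t),&0<t<1/T,\\
M'_{mT}\,T^{-1/2}\,t=M'_{mT}\,T^{-1/2}g(t),&t>T.
\end{cases}
\]
Thus Assumption~\ref{ass.Y} (iii) and (iv) give, for each $\epsilon>0$,
\[
p_T:=\limsup_{m\to\infty}P\big(\eta_T(S'_m)>\epsilon\big)\to0
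\qquad(T\to\infty).
\]
The limit $S$ inherits this bound. Indeed, pointwise convergence gives
$\eta_T(S)\le\liminf_m\eta_T(S'_m)$, so that
$P(\eta_T(S)>\epsilon)\le p_T$ by Fatou's lemma. As $S$ is continuous,
it follows that $\|S\|<\infty$ almost surely. Finally,
\[
\|S'_m-S\|\le T^\gamma\sup_{t\le T}|S'_m(t)-S(t)|
+\eta_T(S'_m)+\eta_T(S).
\]
Hence $\limsup_mP(\|S'_m-S\|>3\epsilon)\le2p_T$ for every $T$, and
$T\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.H0}]
Fix $j$ and define
\[
\Phi(x)=\sup_{t>0}\,\sup_{a\in A_j}\rho(t)\,|x(t)-x(at)| .
\]
Let $\Phi_m(x)$ be the same expression with $t$ restricted to the grid
$\{k/m:k\in\mathbb N,\ k>l_m\}$. By \eqref{exact}, the test statistic
equals $\Phi_m(G_m)$. The asserted limit is distributed as $\Phi(G)$,
where in (iii) the value $s=0$ can be included by continuity.

Since $g$ is nondecreasing and $x(0)=0$, we have
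$|x(t)-x(at)|\le2g(t)\|x\|$ for $0\le a\le1$. Therefore
$\Phi_m(x)\le\Phi(x)\le2C\|x\|$, and in particular $\Phi(G)<\infty$
almost surely. By the triangle inequality,
\begin{equation}\label{lip}
|\Phi_m(x)-\Phi_m(y)|\le2C\|x-y\|\qquad\text{whenever }\Phi_m(y)<\infty .
\end{equation}

Next, $\Phi_m(x)\to\Phi(x)$ for every continuous $x$. To see this, fix
$t>0$ and $a\in A_j$. The points $\lceil mt\rceil/m$ converge to $t$ and
eventually belong to the grid, because $l_m/m\to0$. So
$\liminf_m\Phi_m(x)\ge\rho(t)|x(t)-x(at)|$. Taking the supremum over $t$
and $a$ and using $\Phi_m\le\Phi$ proves the claim.

Together with \eqref{lip} and Lemma~\ref{lem.lin}, this gives
\[
\Phi_m(L_m)\stackrel{\mathcal D}{=}\Phi_m(L'_m)
=\Phi_m(G)+o_P(1)=\Phi(G)+o_P(1).
\]
By \eqref{lip} and \eqref{rem}, $\Phi_m(G_m)=\Phi_m(L_m)+o_P(1)$. Hence
$\Phi_m(G_m)\Dto\Phi(G)$.
\end{proof}

\subsection{Proofs of Section \ref{sec.H1}}
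\begin{proof}[Proof of Theorem \ref{thm.H1}]
Put $n=\max(m,k^*)$, $k=\lceil n/b\rceil$ and $d=k-n$. Then
$\lfloor kb\rfloor=n$ and $(1/b-1)n\le d\le n/b$. The increment
$D=\Gamma(m,k)-\Gamma(m,n)$ compares the historic sample with
post-change observations only. By \eqref{hoeff1},
\[
D=d\Delta_m+\frac dm\sum_{i=1}^mh^*_{1,m}(Y_i)
+\sum_{l=m+n+1}^{m+k}h^*_{2,m}(Z_{l,m})
+\frac1m\sum_{i=1}^m\sum_{l=m+n+1}^{m+k}r_m^*(Y_i,Z_{l,m}).
\]
Each of the last three terms is $O_P(n/\sqrt m)$, by
Assumption~\ref{ass.Z}, the stationarity of $\{Z_{l,m}\}$ and $n\ge m$.
Consequently
\[
\frac{\sqrt m}{n}\,|D|\ge\Big(\frac1b-1\Big)\sqrt m\,|\Delta_m|-O_P(1)
\Pto\infty .
\]
Under either hypothesis of the theorem, $t\rho(t)$ is bounded away from
zero at the points $t=n/m$ and $t=k/m$, uniformly in $m$. So there is a
$c>0$ such that $w(m,n)$ and $w(m,k)$ are both at least $c\sqrt m/n$ for
large $m$. The assertion now follows from
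\[
\max\big(|\Psi_1(m,n)|,|\Psi_1(m,k)|\big)\ge|D|/2,\qquad
\Psi_3(m,k)\ge|\Psi_2(m,k)|=|D| .\qedhere
\]
\end{proof}

\end{document}
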